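# BINOMIAL PRIMARY DECOMPOSITION BY EXCHANGE

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short proof of the theorem of Eisenbud and Sturmfels that a binomial ideal over an algebraically closed field has a minimal primary decomposition into binomial ideals. In an arbitrary minimal primary decomposition, we exchange one component at a time for a binomial ideal that is as large as the other components permit. Maximality forces this ideal to be primary. The proof works in every characteristic, shows that the associated primes are binomial, and recovers the explicit formulas of Eisenbud and Sturmfels for the components.

## Introduction.

A primary decomposition of a homogeneous ideal can be made homogeneous one component at a time, without knowing anything about the components beforehand. The purpose of this paper is to do the same for binomial ideals.

Throughout, $k$ is an algebraically closed field of any characteristic and $S=k[x_1,\dots,x_n]$. A *binomial* is a linear combination of at most two monomials, and an ideal is *binomial* if binomials generate it. We shall prove the main theorem of Eisenbud and Sturmfels [1994, Theorem 7.1], together with their Theorem 6.1:

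**Theorem.** *Every binomial ideal of $S$ has a minimal primary decomposition into binomial ideals, and its associated primes are binomial.*

The original proof passes through Gröbner bases, the classification of Laurent binomial ideals, quotients by quasi-powers of binomials, cellular decomposition, and the binomiality of hulls of cellular ideals. Characteristic $0$ then requires a further induction. Swanson [2013] gives a condensed account of that work.

Later authors have refined the decomposition in several ways. Ojeda and Piedra [2000] insert a decomposition of cellular ideals into unmixed ones. Dickenstein, Matusevich and Miller [2010] use the theorem to describe the components combinatorially in characteristic $0$. Kahle and Miller [2014] obtain binomial primary decompositions from their theory of mesoprimary decomposition. Eser and Matusevich [2016] give a new proof of the result on hulls and an explicit, possibly redundant, primary decomposition of a cellular ideal.

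Our proof needs no intermediate decomposition, no classification of binomial primes, and no theorem about quotients or hulls. Suppose that $I=N\cap Q$, where $Q$ is a $P$-primary component and $N$ is the intersection of the others. We invert the variables outside $P$ and take a binomial ideal $B$ that is maximal subject to $N\cap B=I$. Maximality has two consequences. The quotient by $B$ is spanned by nilpotents and a Laurent polynomial ring, and it is a free module over that ring. Hence $B$ is primary. Since one component is exchanged for one, the decomposition stays minimal.

This choice of $B$ is, to our knowledge, the new point. The other ingredients have precedents. Lemma 1.1 is known: part (a) is the fine grading of a binomial algebra (Eisenbud and Sturmfels [1996, Proposition 1.11]; see also Matusevich and Ojeda [2020]), and part (b) is a form of Eisenbud and Sturmfels [1994, Corollary 1.7]. The use of stable annihilators comes from the proof by Noether [1921] that irreducible ideals are primary, and it also underlies cellular decomposition. Free group actions are used to recognize primary ideals by Dickenstein, Matusevich and Miller [2010, Section 2], and that idea goes back to Grillet [1975]. The lattice attached to a prime and the use of Frobenius powers are taken from Eisenbud and Sturmfels [1994], and our Lemma 1.2 (b) plays the role of their Proposition 5.5.

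Section 1 contains two lemmas of linear algebra, and Section 2 completes the proof of the Theorem. In Section 3 we deduce its more precise form, Theorem 7.1′ of Eisenbud and Sturmfels, and add an independent proof that radicals of binomial ideals are binomial. From the general theory of primary decomposition we use only existence, uniqueness of the primes and of the isolated components, and compatibility with localization (Atiyah and Macdonald [1969, Chapters 4 and 7]).

An example shows why the homogeneous argument cannot simply be copied. There one replaces a component by its largest homogeneous subideal. In characteristic $0$, consider
$$
I=(x^2,\;xy-x)=(x)\cap Q,\qquad Q=(x^2,\;y-1-x).
$$
Modulo $Q$ we have $y^j=1+jx$ and $xy^j=x$. It follows that the largest binomial ideal inside $Q$ is $I$, which is not primary. The exchange below produces $(x^2,\,y-1)$, which neither contains $Q$ nor is contained in it.

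## 1. The lines of a binomial algebra

Fix a subset $\mathcal Z\subseteq\{1,\dots,n\}$ and set $T=S[\,x_i^{-1}: i\in\mathcal Z\,]$. The *monomials* of $T$ are the $x^\alpha$ with $\alpha\in\mathbf Z^n$ and $\alpha_i\ge 0$ for $i\notin\mathcal Z$. They form a $k$-basis, and binomial ideals of $T$ are defined as for $S$. The monomials involving only the variables indexed by $\mathcal Z$ form a free abelian group $G$ of finite rank.

Let $B$ be a binomial ideal of $T$ and let $R=T/B$. By a *line* of $R$ we mean a one-dimensional $k$-subspace spanned by the image of a monomial.

**Lemma 1.1.**

(a) *$R$ is the direct sum of its lines.*

(b) *$B\cap S$ is a binomial ideal of $S$.*

*Proof:* Put two monomials of $T$ in the same class if their images span the same subspace of $R$, possibly zero. Then $T=\bigoplus_C T_C$, where $T_C$ is the span of the class $C$. Each binomial in $B$ lies in a single $T_C$. Moreover $B$ is spanned over $k$ by binomials, namely the monomial multiples of its generators. Hence $B=\bigoplus_C (B\cap T_C)$, which gives (a).

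Since $S$ is spanned by monomials, we also have $B\cap S=\bigoplus_C(B\cap S\cap T_C)$. If $C\subseteq B$, the corresponding summand is spanned by monomials. For any other class that meets $S$, fix $m_0\in C\cap S$. The summand is then spanned by the binomials $m-cm_0\in B$ with $m\in C\cap S$ and $c\in k$. ∎

The group $G$ permutes the lines of $R$ by multiplication.

**Lemma 1.2.**

(a) *If a subgroup $H\subseteq G$ acts freely on the set of lines, then $R$ is a free $k[H]$-module.*

(b) *If $\operatorname{char}k=0$ and $b=g-c$ with $g\in G$ and $c\in k$, then $b$ and $b^2$ have the same annihilator in $R$.*

*Proof:* (a) Choose one line in each orbit and a nonzero vector on it. By Lemma 1.1 (a), these vectors form a basis over $k[H]$.

(b) Let $k[t^{\pm1}]$ act on $R$ with $t$ acting as $g$. By Lemma 1.1 (a), $R$ is a direct sum of submodules, one for each orbit of $\langle g\rangle$ on the lines. An infinite orbit gives a copy of $k[t^{\pm1}]$. An orbit of $d$ lines gives a copy of $k[t^{\pm1}]/(t^d-a)$ with $a\in k^*$. In characteristic $0$ all these rings are reduced, so in each of them $(t-c)^2v=0$ implies $(t-c)v=0$. ∎

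## 2. Exchanging a primary component

For a prime $P\subset S$, let $\mathcal Z_P=\{i : x_i\notin P\}$, and write $k[\mathcal Z_P]$ for the polynomial ring in the corresponding variables.

**Theorem 2.1.** *Let $I\subset S$ be a binomial ideal. Suppose that $I=N\cap Q$, where $Q$ is $P$-primary and $N$ is any ideal different from $I$. Then $P$ is binomial, and there is a binomial $P$-primary ideal $Q'$ with $I=N\cap Q'$. If $\operatorname{char}k=0$, then $Q'$ may be chosen to contain $P\cap k[\mathcal Z_P]$.*

*Proof:* Form $T$ and $G$ as in Section 1, with $\mathcal Z=\mathcal Z_P$. Only elements outside $P$ have been inverted, so $QT$ is $PT$-primary, $QT\cap S=Q$, and $NT\cap QT=IT$.

Choose a binomial ideal $B$ of $T$ that is maximal subject to
$$
NT\cap B=IT .
$$
This is possible because $IT$ is such an ideal and $T$ is Noetherian. Set $R=T/B$ and $E=NT/IT$. The module $E$ embeds in $T/QT$, and it is nonzero because $N\not\subseteq Q$. Therefore
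$$
\text{elements of } PT \text{ act nilpotently on } E,\text{ and all other elements of } T \text{ act injectively.}\tag{2.1}
$$
We may also regard $E$ as an ideal of $R$. If $b\in T$ and $bR\cap E=0$, then $NT\cap(B+bT)=IT$. Thus the maximality of $B$ gives:
$$
\text{if } b\in T \text{ is a binomial and } bR\cap E=0,\text{ then } b\in B.\tag{2.2}
$$

*Step 1: Splitting the group $G$.* Let $L$ be the subgroup of those $g\in G$ that are congruent modulo $PT$ to a scalar $c_g$. Suppose that $g^d-c\in PT$ with $d\ge1$ and $c\in k$. Since $k$ is algebraically closed, $g^d-c$ is a product of factors $g-c'$, and one of them lies in the prime $PT$. Hence $G/L$ is torsion-free, and so it is free. We may therefore write $G=L\times H$.

Let $J\subseteq PT$ be the binomial ideal
$$
J=(\,x_i : i\notin\mathcal Z\,)+(\,g-c_g : g\in L\,).
$$
Modulo $J$, every monomial is a scalar multiple of an element of $H$. Thus $T=k[H]+J$.

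*Step 2: Every element of $J$ is nilpotent in $R$.* Let $b\in PT$ be a binomial such that $b$ and $b^2$ have the same annihilator in $R$. Then $b$ acts injectively on $bR$ and nilpotently on $E$. So $bR\cap E=0$, and $b\in B$ by (2.2).

Since $R$ is Noetherian, every sufficiently high power of a given element satisfies this condition on annihilators. For $i\notin\mathcal Z$ we may therefore take $b=x_i^e$ with $e$ large. For $g\in L$ in characteristic $p>0$, we take $b=(g-c_g)^q=g^q-c_g^q$ with $q$ a large power of $p$. For $g\in L$ in characteristic $0$, Lemma 1.2 (b) lets us take $b=g-c_g$ itself. Thus each generator of $J$ has a power in $B$.

*Step 3: $R$ is a free $k[H]$-module.* Suppose that an element $h\ne1$ of $H$ fixes the line spanned by a monomial $m\notin B$. Then $h-c$ annihilates $mR$ for some $c\in k$. Since $h\notin L$, we have $h-c\notin PT$, so $h-c$ acts injectively on $E$. It follows that $mR\cap E=0$, and (2.2) gives $m\in B$, a contradiction. Hence $H$ acts freely on the lines, and Lemma 1.2 (a) applies.

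*Step 4: $B$ is $PT$-primary.* By Step 1, an element of $T$ outside $J$ has the form $f-j$ with $0\ne f\in k[H]$ and $j\in J$. As $k[H]$ is a domain, Step 3 shows that $f$ is a nonzerodivisor on $R$. For large $e$ the element $f-j$ divides $f^e-j^e=f^e$ in $R$, so it is a nonzerodivisor too. On the other hand, every element of $PT$ is a zerodivisor on $R$, by (2.1) and because $E\neq0$. Hence $J=PT$. The elements of $PT$ are thus nilpotent in $R$ and all others are nonzerodivisors, as required.

Now set $Q'=B\cap S$. This ideal is $P$-primary and contains $I$. By Lemma 1.1 (b), both $Q'$ and $P=J\cap S$ are binomial. We have $N\cap Q'\subseteq IT\cap S\subseteq Q$, and therefore $N\cap Q'=I$.

Finally, let $\operatorname{char}k=0$ and $f\in P\cap k[\mathcal Z]$. Express $f$ in terms of the generators of $J$, and set $x_i=0$ for $i\notin\mathcal Z$. This writes $f$ as a combination of the elements $g-c_g$, which lie in $B$ by Step 2. So $f\in Q'$. ∎

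*Proof of the Theorem:* Take any minimal primary decomposition $I=Q_1\cap\dots\cap Q_r$. Apply Theorem 2.1 with $Q=Q_1$ and $N=\bigcap_{i\neq1}Q_i$, where $N=S$ if $r=1$. This shows that $\sqrt{Q_1}$ is binomial, and it replaces $Q_1$ by a binomial primary ideal with the same radical. The new decomposition has exactly one component for each associated prime, so it is again minimal. Repeat with $Q_2,\dots,Q_r$. ∎

**Example 2.2.** In the example of the Introduction we have $N=(x)$, $P=(x,y-1)$ and $T=k[x,y^{\pm1}]$. Here $L=G$ and $H$ is trivial. Step 2 puts $y-1$ in $B$, and the condition $NT\cap B=IT$ keeps $x$ out. Hence $Q'=(x^2,\,y-1)$.

## 3. Explicit components and the radical

The component belonging to a minimal prime is the same in every minimal primary decomposition. The Theorem therefore gives:

**Corollary 3.1.** *The isolated primary components of a binomial ideal are binomial.* ∎

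If an ideal $K\subset S$ has prime radical $P$, we write $\operatorname{Hull}(K)=KS_P\cap S$ for its $P$-primary component. Let $M(P)$ be the ideal generated by the variables in $P$. If $q$ is a power of $p=\operatorname{char}k>0$, let $P^{[q]}=(f^q : f\in P)$. The next result is Theorem 7.1′ of Eisenbud and Sturmfels [1994].

**Theorem 3.2.** *Let $I\subset S$ be a binomial ideal. For each $P\in\operatorname{Ass}(S/I)$ set*
$$
K_P=\begin{cases} I+P^{[q]} & \text{if } \operatorname{char}k=p>0,\text{ where } q=p^e,\\[2pt] I+M(P)^e+(P\cap k[\mathcal Z_P])S & \text{if } \operatorname{char}k=0.\end{cases}
$$
*For all sufficiently large $e$,*
$$
I=\bigcap_{P\in\operatorname{Ass}(S/I)}\operatorname{Hull}(K_P)
$$
*is a minimal primary decomposition, and its components are binomial.*

*Proof:* Each $P$ is binomial by the Theorem. The $q$-th powers of its binomial generators are binomials that generate $P^{[q]}$. Setting the variables in $P$ equal to zero maps $P$ onto $P\cap k[\mathcal Z_P]$. So this ideal is binomial as well, and together with $M(P)$ it generates $P$. In either characteristic, then, $K_P$ is a binomial ideal with radical $P$. By Corollary 3.1, $\operatorname{Hull}(K_P)$ is binomial.

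Let $I=\bigcap_P Q'_P$ be the decomposition constructed in Section 2. Each $Q'_P$ contains $I$ and a power of $P$, and in characteristic $0$ it contains $P\cap k[\mathcal Z_P]$. Hence $K_P\subseteq Q'_P$ for large $e$. Since $Q'_P$ is $P$-primary,
$$
I\subseteq\operatorname{Hull}(K_P)\subseteq Q'_P .
$$
Intersecting over $P$ proves the formula. There is one component for each associated prime, so the decomposition is minimal. ∎

*Remark:* Kahle [2010, Section 1.4] observed that the ideals whose hulls are taken here need not be cellular, a point that requires attention in the original proof. It causes no difficulty above, since Corollary 3.1 applies to all binomial ideals. Our argument gives no bound on $e$.

We close with the result of Eisenbud and Sturmfels on radicals, which was not needed for the Theorem. The coordinate projection in the proof is suggested by their Theorem 4.1.

**Proposition 3.3.** *The radical of a binomial ideal $I\subset S$ is binomial.*

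*Proof:* Let $X\subseteq k^n$ be the zero set of $I$. By the Nullstellensatz, $\sqrt I$ consists of the polynomials that vanish on $X$. Modulo binomials in $\sqrt I$, any element of $\sqrt I$ reduces to a sum $\sum_{i=1}^s c_im_i$ with $c_i\in k^*$, where the monomials $m_i$ are nonzero and pairwise nonproportional as functions on $X$. We must show that $s=0$.

Suppose not. Among the points of $X$ at which some $m_i$ is nonzero, choose a point $a$ whose support $\mathcal Z=\{j : a_j\neq0\}$ is minimal. Let $\pi:k^n\to k^n$ set the coordinates outside $\mathcal Z$ to zero. A monomial is nonzero at $a$ exactly when it lies in $k[\mathcal Z]$. Since each binomial of $I$ vanishes at $a$, either all of its terms lie in $k[\mathcal Z]$ or none does. It follows that $\pi(X)\subseteq X$, and that the points of $X$ with support $\mathcal Z$ form a coset $a\Gamma$ of a subgroup $\Gamma$ of the torus $(k^*)^{\mathcal Z}$.

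For $m_i\in k[\mathcal Z]$, the function $\gamma\mapsto m_i(a\gamma)$ is a nonzero multiple of a character of $\Gamma$. The other $m_i$ vanish on $a\Gamma$. Distinct characters are linearly independent, so two of the monomials in $k[\mathcal Z]$, say $m_1$ and $m_2$, satisfy $m_1=cm_2$ on $a\Gamma$ for some $c\in k^*$.

Let $y\in X$. Either $\pi(y)\in a\Gamma$, or $\pi(y)$ has smaller support than $a$, in which case $m_1$ and $m_2$ vanish there. In both cases
$$
(m_1-cm_2)(y)=(m_1-cm_2)(\pi(y))=0 .
$$
Thus $m_1$ and $m_2$ are proportional on $X$, a contradiction. ∎

## References

M. F. Atiyah, I. G. Macdonald: *Introduction to Commutative Algebra*, Addison-Wesley, 1969.

A. Dickenstein, L. F. Matusevich, E. Miller: Combinatorics of binomial primary decomposition, *Math. Z.* **264** (2010) 745–763; arXiv:0803.3846.

D. Eisenbud, B. Sturmfels: Binomial ideals, arXiv:alg-geom/9401001 (1994); published version, *Duke Math. J.* **84** (1996) 1–45. Statement numbers refer to the 1994 version unless 1996 is indicated.

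Z. S. Eser, L. F. Matusevich: Decompositions of cellular binomial ideals, *J. London Math. Soc.* **94** (2016) 409–426; arXiv:1409.0179.

P. A. Grillet: Primary semigroups, *Michigan Math. J.* **22** (1975) 321–336.

T. Kahle: Decompositions of binomial ideals, *Ann. Inst. Statist. Math.* **62** (2010) 727–745; arXiv:0906.4873.

T. Kahle, E. Miller: Decompositions of commutative monoid congruences and binomial ideals, *Algebra & Number Theory* **8** (2014) 1297–1364; arXiv:1107.4699.

L. F. Matusevich, I. Ojeda: Binomial ideals and congruences on $\mathbf N^n$, arXiv:2003.03861 (2020).

E. Noether: Idealtheorie in Ringbereichen, *Math. Ann.* **83** (1921) 24–66.

I. Ojeda, R. Piedra: Cellular binomial ideals. Primary decomposition of binomial ideals, *J. Symbolic Comput.* **30** (2000) 383–400.

I. Swanson: Expanded lectures on binomial ideals, lecture notes, 2011 and 2013, https://www.math.purdue.edu/~iswanso/SwansonESbinom.pdf.
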